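\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Pc}{\operatorname{Pc}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ov}{\overline}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{oproblem}[theorem]{Open Problem}

\begin{document}

\begin{abstract}
We study the finitely generated groups which are elementarily equivalent to a Coxeter group $W$ of finite rank. We show that such a group is a Coxeter group if and only if it is generated by torsion elements, if and only if it has the same abelianization as $W$. This proves a conjecture of Andr\'e and Paolini, which was known when every irreducible component of $W$ is finite, affine or hyperbolic. We deduce that the theory of $W$ has only finitely many models generated by finitely many torsion elements, and exactly one if $W$ is even or $2$-spherical. In particular, a right-angled Coxeter group is determined among all finitely generated groups by its first-order theory and its abelianization.
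\end{abstract}

\title[Coxeter Groups and Elementary Equivalence]{Coxeter Groups and Elementary Equivalence: the Torsion-Generated Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A basic question in the model theory of a class of groups is whether membership in the class can be read off the first-order theory. Compactness usually rules this out for arbitrary models, and so one asks it for the finitely generated ones. Even then the answer can be negative. The classical example is that of free groups: by the work of Sela \cite{sela6} and Kharlampovich and Myasnikov \cite{km}, most closed surface groups are elementarily equivalent to a free group.

In this paper we answer the question for Coxeter groups. Hyttinen and Paolini \cite{hp} observed that a class of right-angled Coxeter groups with a non-abelian member is never first-order axiomatizable, and for this reason they worked with abstract elementary classes. A systematic first-order study was then begun in \cite{mps}. Finite generation alone does not restore control: by Sela \cite{sela10}, the free product $W_3$ of three groups of order two is elementarily equivalent to $W_3*\mathbb Z$. The latter group is not generated by its torsion, and Andr\'e and Paolini \cite[Conjecture 1.3]{ap} conjectured that this is the only obstruction: {\em a group which is generated by finitely many torsion elements and is elementarily equivalent to a Coxeter group $W$ of finite rank is a Coxeter group.} They proved this when all the irreducible components of $W$ are finite, affine or Gromov hyperbolic, the affine case being due to Paolini and Sklinos \cite{ps}. The conjecture remained open even for right-angled groups.

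We prove the conjecture for every $W$, and in a stronger form: {\em a finitely generated group $G\equiv W$ is a Coxeter group if and only if it is generated by torsion elements, if and only if $G$ and $W$ have isomorphic abelianizations} (Theorem \ref{main}). It follows that there are only finitely many such $G$ (Corollary \ref{finite}). If $W$ is even, for instance right-angled, or if $W$ is $2$-spherical, then the only one is $W$ itself (Theorem \ref{rigid}). This uniqueness was known for affine groups \cite{ps} and for hyperbolic groups of these two kinds \cite{ap}. For general right-angled and even groups it was known under the assumption that $G$ is already a Coxeter group of the same kind \cite{ckr,ap}.

The proof in the hyperbolic case uses the shortening argument of Rips and Sela \cite{rs} and, following Perin \cite{perin}, transfers its conclusion from $W$ to $G$ by a first-order sentence. We keep both ideas. The difficulty is that a general Coxeter group has many hyperbolic directions, one for each infinite irreducible parabolic subgroup, and shortening in one of them can lengthen in another. We embed $G$ in an ultrapower of $W$ and remove the non-standard parts of the parabolic subgroups one type at a time, starting from the largest. At each stage we deform the embedding, always keeping it elementary. What cannot be removed by a deformation is absorbed by replacing the ambient Coxeter group with a larger one. In the end $G$ is a reflection subgroup of an ordinary Coxeter group.

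Section \ref{s:cox} contains the geometry we need, and Section \ref{s:ultra} the definability results. In Section \ref{s:bend} we find two deformations which preserve elementarity. Section \ref{s:frames} sets up the induction, Section \ref{s:short} carries out the shortening, and in Section \ref{s:models} we prove the main results.

\section{Coxeter Groups}\label{s:cox}

All Coxeter systems $(W,S)$ have finite rank. We refer to \cite{ab,davis} for the basic theory. The {\em reflections} are the conjugates of elements of $S$, and the {\em parabolic subgroups} are the conjugates of the subgroups $W_J=\langle J\rangle$, for $J\subseteq S$. We write $\Pc(A)$ for the smallest parabolic subgroup containing $A$, and $J^\perp$ for the set of elements of $S-J$ which commute with $J$. We call $J$, and the conjugates of $W_J$, {\em spherical} if $W_J$ is finite, and {\em large} if $W_J$ is irreducible and infinite. The system is {\em even} if all finite labels $m(s,t)$ with $s\neq t$ are even, and {\em $2$-spherical} if all labels are finite. We put $\ad(g)(x)=gxg^{-1}$.

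\begin{theorem}\label{facts} Let $(W,S)$ be a Coxeter system and $I,J\subseteq S$.
\begin{enumerate}[(a)]
\item (\cite{deodhar2,dyer}) A subgroup $H$ generated by reflections has a Coxeter basis which contains $H\cap S$, and whose reflections are the reflections of $W$ in $H$.
\item (\cite{deodhar1,krammer}) If $J$ has no spherical component, then $C_W(W_J)=W_{J^\perp}$ and $N_W(W_J)=W_J\times W_{J^\perp}$. If $J$ is large and a conjugate of $W_J$ lies in $W_I$, then $J\subseteq I$.
\item (\cite[Section 5.3]{ab}) Let $\pr_J:W\to W_J$ be the nearest point projection. Then $\pr_J(xW_I)$ is a coset of some $W_{J'}$ with $J'\subseteq J$, and $J'\neq J$ unless $W_J\leq xW_Ix^{-1}$.
\item Every finite subgroup lies in a spherical parabolic subgroup. The conjugacy classes of maximal finite subgroups correspond bijectively to the maximal spherical subsets of $S$.
\end{enumerate}
\end{theorem}

We identify a root with the corresponding half-space of $W$. Two roots {\em cross} if they cut $W$ into four non-empty parts. Let $\Phi(x,y)$ be the set of roots which contain $y$ but not $x$. Any two of its members cross or are nested.

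\begin{theorem}[Caprace--Przytycki {\cite[Lemma 2.8]{cm}}]\label{grid}
There is $n_0=n_0(W,S)$ with the following property. Take two strictly nested sequences of at least $2n_0+2$ roots, such that every root of the first crosses every root of the second. Delete $n_0$ roots from both ends of both sequences, and let $P$ and $P'$ be the parabolic closures of the two remaining sets of reflections. Then either $P$ and $P'$ commute, or $P=P'$ is irreducible affine.
\end{theorem}

For the rest of this section $W$ is large and not affine. Let $X$ be the Cayley graph of $W$ with respect to $\bigcup_{J\subsetneq S}W_J$, and let $d$ be its metric. Cashen, Chu and Tao have recently shown that $X$ is hyperbolic \cite{cct2}, and that $W$ acts acylindrically on a closely related graph \cite{cct1}. To keep the paper self-contained we derive what we need from Theorem \ref{grid}, using chains of walls as in \cite{cct1,genevois}.

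Fix a torsion-free normal subgroup $W_0$ of finite index. The {\em colour} of a root is the $W_0$-orbit of its wall, and $c$ is the number of colours. Roots of the same colour do not cross, since the product of their reflections lies in $W_0$. A {\em block} is a finite set of roots which spans the geometric representation. By Theorem \ref{facts}(b):
\begin{equation}\tag{$*$}
\parbox{.82\textwidth}{the reflections of a block cannot all normalize a proper non-trivial parabolic subgroup without spherical components.}
\end{equation}
A {\em $k$-chain} from $x$ to $y$ is a sequence of blocks $A_1,\dots,A_k\subseteq\Phi(x,y)$ such that $\alpha\supsetneq\beta$ whenever $\alpha\in A_i$, $\beta\in A_j$ and $i<j$. In a {\em weak $k$-chain} we only ask that $\alpha\not\subseteq\beta$. Put $k_0=c(2n_0+2)+3$. Two roots are {\em distant} if they lie in the first and in the last block of a $k_0$-chain.

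\begin{lemma}\label{chains}
\begin{enumerate}[(a)]
\item If $z$ lies on a minimal gallery from $x$ to $y$, then $d(x,z)\leq d(x,y)$. If there is a $k$-chain from $x$ to $y$, then $d(x,y)\geq k$. If $d(x,y)>2k$, then there is a weak $k$-chain from $x$ to $y$.
\item For every $k$ there is $k'$ such that if there is a weak $k'$-chain from $x$ to $y$, then there is a $k$-chain from $x$ to $y$.
\item Fewer than $k_0$ roots of any $\Phi(a,b)$ cross both of two given distant roots.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (a). By the deletion condition, $x^{-1}y$ has a reduced expression made of $d(x,y)$ words each of which omits a generator. The element $x^{-1}z$ is given by a subword of it, whence the first claim. The corresponding gallery crosses the blocks of a chain one after the other, and none of them within a single word, whence the second. For the third, cut a reduced expression greedily into shortest words involving all of $S$. Each has $d$-length at most $2$ and crosses a block.

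We prove (b). To an interval of indices and a colour $i$ associate the parabolic closure $P_i$ of the reflections of colour $i$ in the corresponding blocks. The sum of the ranks of the $P_i$ is at most $c|S|$. Fix $l$. If $k'$ is large enough, then by dividing repeatedly into $l$ equal parts we find an interval whose $l$ parts all have the same groups $P_i$ as the interval itself. Merge each part into a single block, and ignore the colours which do not occur. The remaining $P_i$ are large.

Put $g=2n_0+2$. Call two colours {\em tied} if roots of these colours never cross when their blocks are more than $2g$ apart. Suppose that $\alpha\in A_j$ of colour $i$ crosses $\beta\in A_{j'}$ of colour $i'$, with $j'>j+2g$. Then every $\alpha'$ of colour $i$ in $A_{j+1},\dots,A_{j+g}$ crosses every $\beta'$ of colour $i'$ in $A_{j+g+1},\dots,A_{j+2g}$, as otherwise $\alpha\supset\alpha'\supset\beta'\supset\beta$. By Theorem \ref{grid}, $P_i$ and $P_{i'}$ commute, or are equal and affine.

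Suppose that the graph of ties has a proper component $\mathcal C$. If $P_i=P_{i'}$ for some $i\in\mathcal C$ and $i'\notin\mathcal C$, then this affine subgroup contradicts $(*)$. Otherwise $\Pc(\bigcup_{i\in\mathcal C}P_i)$ is centralized by the other $P_{i'}$, and contradicts $(*)$. So the graph is connected. Passing through intermediate blocks, we see that blocks which are $c(2g+1)$ apart form a chain.

We prove (c). Otherwise $2n_0+2$ of these roots have the same colour, and so are nested. Let $P$ be the group which Theorem \ref{grid} associates to them. They cross all the roots in the $k_0-2$ interior blocks of the chain. Some interior block contains none of the first or last $n_0+1$ interior roots of any colour. By Theorem \ref{grid} the reflections of this block normalize $P$, and $P\neq W$. This contradicts $(*)$.
\end{proof}

Recall that an action is {\em acylindrical} if for every $r$ there is a bound on the number of elements which move two sufficiently far points by at most $r$.

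\begin{proposition}\label{hyp}
\begin{enumerate}[(a)]
\item The graph $X$ is hyperbolic.
\item The action of $W$ on $X$ is acylindrical.
\item If a finite subgroup $F$ moves $1\in X$ by at most $r$, then $\Pc(F)=wW_Iw^{-1}$ with $d(1,w)$ bounded in terms of $r$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove (a). Choose minimal galleries $[x,y]$. By Lemma \ref{chains}(a) and the criterion of \cite[Proposition 3.1]{bow14}, it suffices to show that their triangles are uniformly thin in $X$. Let $R$ be such that points at distance $R$ are joined by a $(4k_0+1)$-chain. Let $z\in W$ and $p\in[x,y]$. We may assume that there is $p^+\in[p,y]$ with $d(p,p^+)=R$. Pick $\alpha_0\supset\dots\supset\alpha_4$ in $\Phi(p,p^+)$, consecutive ones being distant. Suppose that $z\in\alpha_2$; the other case is symmetric, using $[y,z]$ and $\alpha_3$.

Let $p'$ and $q$ be the first points of $[x,y]$ and $[x,z]$ in $\alpha_1$. Every $\beta\in\Phi(p',q)$ crosses $\alpha_1$, so all but $2k_0$ of them cross neither $\alpha_0$ nor $\alpha_2$. Such a $\beta$ does not separate $x$ from $p$, nor any two of $p^+,y,z$. As half-spaces are convex, it must separate $p$ from $p^+$. Thus an $l$-chain from $p'$ to $q$ gives an $(l-2k_0)$-chain between $p$ and $p^+$. By Lemma \ref{chains} this bounds $d(p',q)$, and $d(p,p')\leq R$.

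We prove (b). Fix $r$, and let $x,y$ be joined by a $k$-chain with $k$ large in terms of $r$. It suffices to bound the set $E$ of elements of $W_0$ which move $x$ and $y$ by at most $r$. Call a root {\em central} if its block is not among the first or last $4r+2$. By Lemma \ref{chains}(a), a product of four elements of $E$ maps central roots into $\Phi(x,y)$. The walls of a given colour are dual to a $W_0$-tree, in which $\Phi(x,y)$ determines an oriented segment. An element of $E$ shifts by a constant those edges which it keeps in this oriented segment. Hence commutators of elements of $E$ fix all central roots.

An element $g\in W_0$ which fixes two distant roots is trivial. Indeed, otherwise let $a,a'$ be adjacent to their walls. For large $m$ the set $\Phi(a,g^ma)\cap\Phi(a',g^ma')$ is large, and its members cross both roots. So $\langle E\rangle$ is abelian. As $k$ is large, there is a central block $A$ each of whose roots is distant from a central root of the same colour. In the tree of such a colour, every non-trivial element of $E$ has an axis through all the central roots. If $E\neq1$, then $\langle E\rangle$ acts faithfully on this axis by translations. Thus $\langle E\rangle=\langle u\rangle$, and $\Psi=\{\alpha:u\alpha\subsetneq\alpha\}$ contains $A$ up to signs.

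The set $\Psi$ is the disjoint union of the sets $\Psi_i=\Psi\cap\Phi(u^ix,u^{i+1}x)=u^i\Psi_0$. By the Cayley--Hamilton theorem any $|S|$ consecutive ones form a block. These blocks form weak chains, so Lemma \ref{chains} bounds $|m|$ in terms of $r$ when $u^m\in E$.

We prove (c). In the Tits cone, let $\xi$ be the sum of the $F$-orbit of an interior point of the fundamental chamber. Let $w$ be a chamber whose closure contains $\xi$. The stabilizer of $\xi$ is a finite group $wW_{I}w^{-1}$ containing $F$. Every root which contains $w$ contains some $f\in F$. So a $k$-chain from $1$ to $w$ gives a $(k-1)$-chain from $1$ to some $f$, and $d(1,w)$ is bounded. Finally, an element of $wW_I$ conjugates a standard parabolic subgroup to $\Pc(F)$.
\end{proof}

In an acylindrical action on a hyperbolic graph every element is elliptic or loxodromic, and the stable translation lengths of loxodromics are bounded away from zero \cite{bow08}. The commensurator $E(u)$ of a loxodromic $\langle u\rangle$ is virtually cyclic, and a subgroup which contains $u$ and is not contained in $E(u)$ has a non-abelian free subgroup \cite{dgo}.

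\section{Ultrapowers of Coxeter Groups}\label{s:ultra}

We fix a non-principal ultrafilter on $\omega$ and denote ultrapowers by a star. Every countable $G\equiv W$ embeds elementarily in $W^*$. Sets and maps which are ultraproducts are called {\em internal}. The parabolic subgroups of $W^*$ are the conjugates of the groups $W_J^*$. Reflections, $\Pc$, loxodromics and $E(u)$ are defined coordinatewise, and the results above transfer by \L o\'s's theorem. For a large parabolic subgroup $Q$ we write $Q^\perp$ for its centralizer, so that $N(Q)=Q\times Q^\perp$. The symbol $O(r)$ denotes a quantity bounded by a standard multiple of $r$.

\begin{lemma}\label{linear}
The elements of an abelian subgroup of $W^*$ have only finitely many distinct centralizers. A finitely generated $G\leq W^*$ is linear, and its abelian subgroups are finitely generated.
\end{lemma}

\begin{proof}
A subgroup of finite index of $W$ embeds in a right-angled Coxeter group \cite{hw,dj}. The latter acts faithfully by reflections for the form with entries $1,0,-t$ at the labels $1,2,\infty$, where $t>1$ is transcendental. As Agol observed (see \cite{douba}), replacing $t$ by a small transcendental number makes the form definite. Inducing, we embed $W$ in a compact orthogonal group. So the abelian subgroups of $W^*\leq GL_n(\mathbb R^*)$ are diagonalizable over $\mathbb C^*$. The centralizer of a diagonal matrix depends only on which of its entries coincide, whence the first claim.

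The last claim is due to Button \cite{button}. The entries of $G$ lie in a finitely generated domain. The eigenvalues of an abelian subgroup are units of the integral closure of this domain in a finite field extension, and such units form a finitely generated group.
\end{proof}

In particular $G$ is Hopfian, and every centralizer in $G$ or $W^*$ is the centralizer of a finite subset.

\begin{lemma}\label{normalize}
Let $Q$ be a large parabolic subgroup and $g=uz\in Q\times Q^\perp$, with $\Pc(u)=Q$. If $hgh^{-1}\in N(Q)$, then $h\in N(Q)$.
\end{lemma}

\begin{proof}
We have $hQh^{-1}\leq\Pc(hgh^{-1})\leq Q\times Q^\perp$. Apply Theorem \ref{facts}(b).
\end{proof}

If $Q$ is large and not affine, it acts on the ultrapower $X^*$ of its own graph $X$. A loxodromic $u\in Q$ satisfies $\Pc(u)=Q$. We call $L\leq Q$ {\em tight} if $L\cap E(u)$ is virtually cyclic for every loxodromic $u\in L$.

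\begin{lemma}\label{tight}
Let $G\prec W^*$ be finitely generated, let $Q$ be a large parabolic subgroup, and let $L$ be the projection of $G\cap N(Q)$ to $Q$.
\begin{enumerate}[(a)]
\item If $u\in L$ and $\Pc(u)=Q$, then $u\in G$.
\item If $Q$ is not affine, then $L$ is tight.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (a). Let $g=uz\in G$ with $z\in Q^\perp$. By Lemma \ref{normalize} we have $C(g)=C_Q(u)\times C_{Q^\perp}(z)$. The centre $A$ of $C(g)$ is definable over $G$ and contains $u$. Having the same centralizer is a definable equivalence relation on $A$ with finitely many classes, so each class meets $G$ and is definable over $G$. Hence $A\cap C(Q)$ and $A\cap C(Q^\perp)$ are definable over $G$. Their intersection lies in the centre of $Q^\perp$, which is finite. So the set of $u'\in A\cap C(Q^\perp)$ with $u'^{-1}g\in C(Q)$ is finite and definable over $G$. It therefore lies in $G$, and it contains $u$.

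We prove (b). Let $u\in L$ be loxodromic and take $g=u$ above. Finite subgroups of $W$ have bounded order. Thus $A$ is an ultrapower of a virtually cyclic abelian group, and $A\cap Q$ has finite index in $E(u)$. The group $A\cap G\prec A$ is finitely generated, and so it is virtually cyclic. Finally, $A\cap L$ is generated by loxodromics, and so it lies in $G$ by (a).
\end{proof}

For $J$ large, let $D_J$ be the subgroup generated by the groups $W_I^*$ with $I\subsetneq J$. Its cosets in $W_J^*$ are called {\em galaxies}. If $J$ is affine, then $D_J=W_J$. Otherwise the galaxies are the classes of vertices of $X^*$ at finite distance.

Let $Q$ be large and not affine. Suppose that $\lambda\in\mathbb N^*$ is infinite and that every element of $H\leq Q$ moves $o\in X^*$ by $O(\lambda)$. The points at distance $O(\lambda)$ from $o$, with the standard part of $d/\lambda$ as a metric, form a real tree on which $H$ acts. We call it the {\em tree at scale $\lambda$}.

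\begin{lemma}\label{control}
Let $A\leq Q$ be tight.
\begin{enumerate}[(a)]
\item If $A$ is infinite, there is a finite $\Sigma_A\subseteq A$ with the following property. Suppose that $\Sigma_A$ moves $x,y\in X^*$ by $O(r)$, where $r\geq1$. Then either $d(x,y)=O(r)$, or $A$ is virtually cyclic, has a central loxodromic $u$, and $d(x,u^ny)=O(r)$ for some $n\in\mathbb Z^*$. We can take $n$ divisible by any given standard positive integer.
\item If all the elements of $A$ have finite stable translation length, then $A$ fixes a galaxy.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (a). If $A$ is virtually cyclic, let $\Sigma=\Sigma_A$ generate it. Otherwise let $\Sigma$ generate an infinite subgroup without central loxodromics; this is possible by tightness and the bound on finite subgroups. Suppose that $d(x,y)/r$ is infinite. Then every element of $\langle\Sigma\rangle$ shifts the middle part of a geodesic from $x$ to $y$ along itself, up to an error which depends only on $X$. Commutators and elliptic elements have uniformly bounded shift, and so by acylindricity there are finitely many of them in $\langle\Sigma\rangle$. Hence the centre of $\langle\Sigma\rangle$ has finite index and contains a loxodromic $u$. In particular $A=\langle\Sigma\rangle$. After passing to a standard power, $u$ has a uniform quasi-axis. It moves $x$ and $y$ by $O(r)$, so both points are $O(r)$-close to the axis and the translation length is $O(r)$. The claim follows.

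We prove (b). Suppose that $A$ is finitely generated, and let $o$ minimize the maximal displacement $\lambda$ of its generators. If $\lambda$ were infinite, every element would be elliptic in the tree at scale $\lambda$. By Serre's lemma $A$ would fix a point, against minimality. If $A$ is not finitely generated, then by (a) all its finitely generated subgroups containing $\Sigma_A$ fix the same galaxy.
\end{proof}

We record a consequence of (a) for an infinite tight $A$ which fixes a galaxy:
\begin{equation}\tag{$**$}
\parbox{.82\textwidth}{if $\Sigma_A$ moves $x$ by $O(r)$, then $A$ fixes the galaxy of a point at distance $O(r)$ from $x$. In particular every element of $A$ moves $x$ by $O(r)$.}
\end{equation}

\section{Elementary Bendings}\label{s:bend}

In this section $G$ is finitely generated and $\iota:G\to W^*$ is elementary. Suppose that $G$ is generated by subgroups $G_1,\dots,G_k$. The {\em bending} of a homomorphism $f$ by $(q_1,\dots,q_k)$ is the homomorphism, if it exists, which agrees with $\ad(q_i)f$ on $G_i$.

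\begin{lemma}\label{twist}
Let $G=G_1*_NG_2$, and suppose that $m=[C_G(N):C_G(N)\cap N]$ is finite. If $q\in W^*$ centralizes $\iota(N)$, then the bending of $\iota$ by $(1,q^m)$ is elementary.
\end{lemma}

\begin{proof}
For $h\in C_G(N)$ we have $h^m\in N$, and so the bending of the identity by $(1,h^m)$ is an automorphism. Thus if $\bar g_i$ are tuples from $G_i$ and $G\models\varphi(\bar g_1,\bar g_2)$, then $G\models\forall h\in C(N)\ \varphi(\bar g_1,h^m\bar g_2h^{-m})$. This is a first-order statement with parameters, so it holds in $W^*$.
\end{proof}

\begin{definition}\label{star}
A {\em star} is a decomposition of $G$ as a tree of groups with one central vertex group $M$ and $k\geq4$ leaves $G_1,\dots,G_k$, together with $N\trianglelefteq M$ and $c_1,\dots,c_k\in M$, such that:
\begin{enumerate}[(1)]
\item $M/N=\langle c_1,\dots,c_k\mid c_i^{m_i},\ c_1\cdots c_k\rangle$, where $2\leq m_i\leq\infty$, is the group of a hyperbolic sphere with cone points and cusps;
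\item the $i$-th edge group is $\langle N,c_i\rangle$, possibly equal to $G_i$;
\item $N$ is not properly contained in any of its conjugates in $G$.
\end{enumerate}
A tuple $(q_i)$ is {\em allowed} for $f$ if every $q_i$ centralizes $f(N)$ and $\prod q_if(c_i)q_i^{-1}=\prod f(c_i)$.
\end{definition}

The group $G$ is obtained from the amalgam of the $G_i$ over $N$ by equating $c_1\cdots c_k$ with an element of $N$. So the bending by an allowed tuple exists. The next proof combines Thurston's area bound for pleated surfaces with a variant of Artin's characterization of braid automorphisms.

\begin{lemma}\label{starlemma}
The bending of $\iota$ by a tuple which is allowed for a star is elementary.
\end{lemma}

\begin{proof}
Being allowed is a first-order condition. As in Lemma \ref{twist}, it suffices to show that the bending $\phi$ of the identity of $G$ by an allowed tuple $(g_i)$ is an automorphism. Since $G$ is Hopfian, it suffices to show that $\phi$ is onto.

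Let $G_0=\langle M,N_{G_1}(N),\dots,N_{G_k}(N)\rangle$. In the Bass--Serre tree, $N$ fixes the path from $M$ to $g_iM$. The stabilizers of two distinct edges at a vertex $hM$ intersect in $hNh^{-1}$. So by (3), $h$ normalizes $N$ whenever $hM$ lies on this path. Following the path, we get $g_i\in G_0$. Now $\ov G=G_0/N$ is a tree of groups with centre $\Gamma=M/N$ and leaves $\ov G_i=N_{G_i}(N)/N$. It is enough to show that the groups $g_i\ov G_ig_i^{-1}$ generate $\ov G$, since then $\phi(G)$ contains every $g_i$, and so every $G_i$.

Let $\Pi$ be the hyperbolic plane together with the cusps of $\Gamma$, and let $p_i\in\Pi$ be the fixed point of $c_i$. Then $\mathcal S=\Pi/\Gamma$ is a sphere with $k$ marked points, of area $(2k-4)\pi-\sum 2\pi/m_i$. In $\ov G\times_\Gamma\Pi$ identify $gp_i$ with $ghp_i$ for all $h\in\ov G_i$. We get a tree of planes $\mathcal X$ with $\mathcal X/\ov G=\mathcal S$. Choose a simplicial triangulation of $\mathcal S$ with the marked points as vertices, and lift it to $\Pi$. Define a $\phi$-equivariant map $\Pi\to\mathcal X$ which sends $p_i$ to $g_ip_i$, edges to geodesics, and triangles to filled geodesic triangles. Each of the latter consists of arcs and at most one non-degenerate hyperbolic triangle, whose interior is covered once.

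Define angles at cusps to be $0$, and at the other vertices define the angle between directions in different planes to be $\pi$. The area of each image triangle is at most $\pi$ minus the sum of its three angles. The element $\phi(c_i)$ moves every direction at $g_ip_i$ by at least $2\pi/m_i$, so the angles at the $i$-th marked point add up to at least this much. There are $2k-4$ triangles, and hence their total area is at most the area of $\mathcal S$. So some unmarked $s\in\mathcal S$ outside the images of the edges has at most one preimage under the induced map $\mathcal S\to\mathcal S$.

Removing $s$ replaces $\Gamma$ with $\langle c_1\rangle*\dots*\langle c_k\rangle$, and $\ov G$ with $\widetilde G=\ov G_1*\dots*\ov G_k$. We obtain lifts $\tilde g_i\in\widetilde G$ of the $g_i$ such that the product of the elements $d_i=\tilde g_ic_i\tilde g_i^{-1}$ is trivial if $s$ has no preimage, and is conjugate to $(c_1\cdots c_k)^{\pm1}$ if it has one. Projecting to $\ov G_1$ excludes the first case. So, after conjugating, $R=\langle d_1,\dots,d_k\rangle$ contains $c_1\cdots c_k$.

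Let $\widetilde G$ act on the tree with vertex set $\widetilde G\sqcup\bigsqcup_i\widetilde G/\ov G_i$. As $R$ is generated by elliptic elements, the quotient by $R$ is a tree. The path $1,\ov G_1,c_1,c_1\ov G_2,\dots,c_1\cdots c_k$ projects to a closed path which meets each type $i$ exactly once, and therefore backtracks there. Hence every $c_i$ lies in $R$, and the vertex $\ov G_i$ has non-trivial stabilizer in $R$. Since $R$ is the free product of its vertex groups and is generated by the $d_i$, this vertex lies in the $R$-orbit of $\tilde g_i\ov G_i$. Thus the groups $\tilde g_i\ov G_i\tilde g_i^{-1}$ generate $\widetilde G$.
\end{proof}

\section{Frames}\label{s:frames}

From now until Proposition \ref{step}, $G\equiv W$ is finitely generated and satisfies:
\begin{equation}\tag{T}
\text{no subgroup of index two contains all the torsion elements of $G$.}
\end{equation}
Simplicial actions are without inversions. By (T), the quotient of every $G$-tree is a tree, and so it lifts to a fundamental domain.

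\begin{definition}\label{frame}
A {\em frame} consists of:
\begin{enumerate}[(1)]
\item a Coxeter system $(V,U)$, and a family $\mathcal D$ of large subsets of $U$ which is closed under taking large subsets;
\item an internal homomorphism $\pi:V^*\to W^*$ such that, whenever $J\subseteq U$ is spherical or in $\mathcal D$, $\pi$ is injective on $V_J^*$ and $\pi(J)$ is conjugate to a subset of $S$;
\item a homomorphism $j$ from $G$ to $B=\langle V,\ V_J^*:J\in\mathcal D\rangle$ such that $\iota=\pi j$ is an elementary embedding.
\end{enumerate}
For $J\in\mathcal D$ the subset of $S$ in (2) is unique, and we call it the {\em type} of $J$.
\end{definition}

Any elementary embedding $G\to W^*$ gives a frame in which $V=W$ and $\mathcal D$ consists of all large subsets. Our aim is a frame with $\mathcal D=\emptyset$.

Fix a frame with $\mathcal D\neq\emptyset$, and a type which is maximal among those occurring. Let $\mathcal J$ consist of the members of $\mathcal D$ of this type. Put
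$$\mathcal D'=\mathcal D-\mathcal J,\qquad B'=\langle V,\ V_I^*:I\in\mathcal D'\rangle,\qquad Z_J=B'\cap V_{J^\perp}^*\quad(J\in\mathcal J).$$
Note that $D_J\leq B'$. Let $\mathcal T$ be the coset graph with {\em white} vertices $B/B'$, {\em black} vertices $B/V_J^*Z_J$ and edges $B/D_JZ_J$, for $J\in\mathcal J$. The {\em parabolic} of the black vertex $xV_J^*Z_J$ is $xV_J^*x^{-1}$. The edges at this vertex correspond to the galaxies of $V_J^*$.

\begin{lemma}\label{tree}
The graph $\mathcal T$ is a tree, and distinct black vertices have distinct parabolics.
\end{lemma}

\begin{proof}
Fix $J\in\mathcal J$, and call a subset of $V^*$ {\em small} if $\pr_J$ maps it into one galaxy. No member of $\mathcal D'$ contains $J$. So by Theorem \ref{facts}(b) and (c) every coset of $B'$ is small. In particular $B'\cap N(V_J^*)=D_JZ_J$. For $J'\in\mathcal J$ we have $J\not\subseteq J'^\perp$, since a large parabolic subgroup of $W^*$ commutes with none of its conjugates. So $xN(V_{J'}^*)$ is small unless $xV_{J'}^*x^{-1}=V_J^*$.

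The graph is connected. Thus it suffices to show that no parabolic occurs twice along a path without backtracking. Let $v_0,\dots,v_m$ be the black vertices of a shortest counterexample. The equality $B'\cap N(V_J^*)=D_JZ_J$ excludes $m=1$. So let $m\geq2$, and without loss of generality $v_1=V_J^*Z_J$. All the other vertices of the path are small cosets, and consecutive ones intersect. Also $v_0\cup v_m$ is small, as it lies in one coset $xN(V_{J'}^*)$. Hence the two neighbours of $v_1$ project to the same galaxy, and the path backtracks.
\end{proof}

The group $G$ acts on $\mathcal T$ through $j$. Let $Y$ be an invariant subtree which contains the vertex $B'$ and has finite quotient. We keep the $G$-tree $Y$ fixed, but we shall modify $j$, together with an equivariant map $\theta:Y\to\mathcal T$ which is initially the inclusion.

Let $v$ be a black vertex of $Y$, and let $Q$ be the parabolic of $\theta(v)$. Let $p:G_v\to Q$ be the composite of $j$ with the projection $N(Q)\to Q$. We identify $Q$ with $\pi(Q)$. Then $\iota(G_v)\leq Q\times Q^\perp\leq W^*$, and $p$ is the first component of $\iota$. Lemmas \ref{normalize} and \ref{tree} give:
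\begin{equation}\tag{$\dagger$}
\text{if $g\in G_v$, $\Pc(p(g))=Q$ and $hgh^{-1}\in G_v$, then $h\in G_v$.}
\end{equation}

Refine $Y$ by a splitting of $p(G_v)$ in which the images of the incident edge groups are elliptic. An edge over $v$ or incident to $v$ gives an amalgam $G=G_1*_NG_2$, and a vertex over $v$ may give a star. A {\em bending at $v$} is a bending of $j$ with respect to such a decomposition, by elements $q_i\in Q$, which has the form described in Lemma \ref{twist} or Lemma \ref{starlemma}. By these lemmas the result is again a frame. We modify $\theta$ by applying $q_i$ to the $i$-th branch of a fundamental domain.

On $G_v$, a bending at $v$ changes only the component $p$. For a vertex $v'$ in another orbit, the restrictions of $j$ to $G_{v'}$ and of $\theta$ to the edges at $v'$ are moved by a single element of $B$. In particular $(\dagger)$ persists at $v'$.

Let $J\in\mathcal J$ be affine. Write $V_J=\Lambda\rtimes\ov W$, where $\Lambda$ is the translation lattice and $\ov W$ is a standard parabolic subgroup. A {\em dilation} is an endomorphism $\delta(\tau,w)=(\nu\tau,w)$ of $V_J^*$, where $\nu\in\mathbb Z^*$ has no standard prime divisor. A dilation maps every spherical $I\subseteq J$ to a conjugate of a subset of $J$. Indeed, $V_I$ is the stabilizer of a rational point $a$, and $(w-1)\nu a\in\Lambda^*$ if and only if $(w-1)a\in\Lambda$. So $\delta(V_I)$ is the stabilizer of $\nu a$, and $\delta$ does not change the directions of walls.

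\begin{definition}\label{resolved}
A black vertex $v$ of $Y$ is {\em resolved} if one of the following holds.
\begin{enumerate}[(A)]
\item There is a $G_v$-tree $Y_v$ with finite quotient, whose edge groups have finite image under $p$, such that the map $\theta$ from the neighbours of $v$ to the neighbours of $\theta(v)$ factors equivariantly through the vertex set of $Y_v$.
\item $Q$ is affine, $p(G_e)$ is finite for every edge $e$ at $v$, and $p(G_v)\leq x\delta(V_J)x^{-1}$ for some $x\in\theta(v)$ and some dilation $\delta$.
\end{enumerate}
\end{definition}

\section{Shortening}\label{s:short}

We show that a black vertex $v$ which satisfies $(\dagger)$ can be resolved by finitely many bendings at $v$. Conjugating, we assume that $\theta(v)=V_J^*Z_J$, and we identify its neighbours with the galaxies of $Q=V_J^*$. Put $L=p(G_v)$, $K=\ker p$ and $L_e=p(G_e)$, all computed before any bending at $v$. Each $L_e$ fixes the galaxy $\theta(e)$. Since $G$ is finitely generated, $L$ is finitely generated relative to finitely many of the $L_e$ \cite[Section 1.4]{guirardel}. In checking (A) we can ignore the edges with $L_e$ finite, because for these we can attach to $Y_v$ a new leaf with group $G_e$.

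\begin{proposition}\label{affine}
If $Q$ is affine, then $v$ can be resolved.
\end{proposition}

\begin{proof}
If $L$ is finite, it fixes a galaxy and (A) holds. Otherwise $L$ contains a translation $u\neq1$. By Lemma \ref{tight}(a) we have $u=\iota(g)$ for some $g$, and $g\in G_v$ by $(\dagger)$. By Lemma \ref{normalize}, $N(Q)$ is the set of $h\in W^*$ such that $huh^{-1}$ commutes with $u$. So $N(Q)$ is definable over $\iota(G)$, and two applications of $(\dagger)$ give $G_v=\iota^{-1}(N(Q))$.

The centralizer of the $N(Q)$-conjugates of $u$ is $\Lambda^*\times Q^\perp$. It has a finite complement in $N(Q)$, and so it has one in $\iota(G_v)$. After conjugating we get $L=\Lambda'\rtimes\ov W$, where $\Lambda'=\iota(G)\cap\Lambda^*$ by Lemma \ref{tight}(a). The centre of $\Lambda^*\times Q^\perp$ is definable, and is the product of $\Lambda^*$ with a finite group. Hence $\Lambda'\prec\Lambda^*$. By Lemma \ref{linear}, $\Lambda'$ is free abelian of the same rank as $\Lambda$.

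The algebra $\mathbb Q\ov W$ acts on $\mathbb Q\otimes\Lambda$ as a full matrix algebra. So the coordinates of the elements of $\Lambda'$ generate a cyclic group $\nu\mathbb Z\leq\mathbb Z^*$, and $\Lambda'\leq\nu\Lambda$. As $\Lambda'$ is pure in $\Lambda^*$, no standard prime divides $\nu$.

\noindent{\bf Case 1.} $\nu$ is infinite. Then no non-trivial element of $\Lambda'$ fixes a galaxy, and (B) holds.

\noindent{\bf Case 2.} $\nu=\pm1$. Then $L=V_J$ by purity. Let $e$ be an edge at $v$, with $\theta(e)=\tau V_J$ and $\tau\in\Lambda^*$. We have $L_e=\Lambda\rtimes F$, where $F\leq\ov W$ fixes $\tau$ modulo $\Lambda$. The group $G_e$ has finite index in $G_v$, and $C_G(G_e)\leq G_v$ by $(\dagger)$. So Lemma \ref{twist} applies to $e$ with some exponent $m$. Choose $\tau_0\in\Lambda^*$ with $m|F|\tau_0\equiv\tau$ modulo $\Lambda$. Then $q=-\sum_{w\in F}w\tau_0$ centralizes $L_e$, and $mq\equiv-\tau$ modulo $\Lambda$. The corresponding bending moves $\theta(e)$ to the galaxy $V_J$. We do this for each orbit of edges, and then (A) holds with $Y_v$ a point.
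\end{proof}

For the non-affine case we need JSJ decompositions. Let $H$ be a countable group with a bound on the orders of its finite subgroups. Suppose that $H$ is finitely generated relative to a finite family $\mathcal E$ of infinite subgroups, and does not split over a finite group relative to $\mathcal E$. Let $\mathcal H$ consist of $\mathcal E$ and of those commensurators of infinite cyclic subgroups which are not virtually cyclic. An $H$-tree is {\em admissible} if its edge groups are virtually cyclic and the members of $\mathcal H$ are elliptic. A subgroup is {\em rigid} if it is elliptic in all admissible trees.

A vertex group is {\em QH} if it has a finite normal subgroup, the {\em fibre}, with quotient the group of a compact hyperbolic $2$-orbifold, and if the incident edge groups and the intersections with conjugates of members of $\mathcal H$ map to finite subgroups or into boundary subgroups.

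\begin{theorem}[Guirardel--Levitt {\cite[Section 8.1]{gl}}]\label{gl}
Consider a finitely generated group which does not split over a finite group relative to a family $\mathcal H$. Suppose that, for some $k$ and $C$, every admissible tree has the same elliptic subgroups as an admissible tree in which segments of length $>k$ have stabilizer of order $\leq C$. Then there is an admissible tree with finite quotient and rigid edge groups, each of whose vertex groups is rigid, or is QH with rigid boundary subgroups.
\end{theorem}

\begin{lemma}\label{jsj}
The conclusion of Theorem \ref{gl} holds for $H$.
\end{lemma}

\begin{proof}
In a minimal admissible tree the edge groups are infinite, and their commensurators are elliptic. The edges with commensurable stabilizers form subtrees. Replace each of these by the cone over its vertices. If its stabilizer is not virtually cyclic, collapse the edge from the apex to the unique old vertex which this stabilizer fixes. The result is the collapsed tree of cylinders of \cite{gl}. It is admissible, it has the same elliptic subgroups, and its segments of length $3$ have finite stabilizer. This settles the case where all members of $\mathcal E$ are finitely generated.

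For each $E=\{e_i:i<\omega\}\in\mathcal E$ which is not finitely generated, adjoin to $H$ letters $a,b,t$ with the relations $ta^iba^{-i}t^{-1}=e_ia^iba^{-i}$. This amalgamates $H$ over $E$ with the group $\hat E=\langle a,b,t\rangle$. The resulting group $\hat H$ is finitely generated. Each step is an HNN extension of $H*\langle a,b\rangle$ over subgroups which meet the conjugates of $H$ trivially, and so $H$ is malnormal in $\hat H$. Add the groups $\hat E$ to $\mathcal H$.

In an admissible $H$-tree each such $E$ fixes a unique vertex, and attaching $\hat E$ there induces an admissible $\hat H$-tree. Every minimal admissible $\hat H$-tree arises in this way. Indeed, it is covered by the translates of its minimal $H$-subtree. Translates by different cosets of $H$ share no edge, by malnormality and because the edge groups in $H$ are infinite. Likewise, a segment with non-trivial stabilizer lies in one translate. So Theorem \ref{gl} applies to $\hat H$. A QH vertex group contains no conjugate of any $\hat E$, and is therefore conjugate to a vertex group of $H$. The minimal $H$-subtree is as wanted.
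\end{proof}

The orbifold $\mathcal O$ of a QH vertex may have mirrors. Cut it along curves parallel to those boundary circles of the underlying surface which contain a mirror. We are left with some {\em collars} and an orbifold $\mathcal O'$ without mirrors. If one of the curves has finite order, then $\mathcal O'$ is a disc with at most one cone point; in this case we do not cut, and we regard $\mathcal O$ as a collar.

An arc of a real tree is {\em unstable} if some subarc has a larger pointwise stabilizer.

\begin{theorem}[Guirardel {\cite[Theorem 5.1]{guirardel}}]\label{rips}
Let $H$ act minimally and non-trivially on a real tree, with the members of $\mathcal E$ elliptic. Suppose that tripods and unstable arcs have finite stabilizers. Then the tree is a graph of actions. Each vertex action is simplicial, or is dual modulo its kernel to an arational measured foliation on a compact $2$-orbifold, or is an action on a line with dense orbits and finitely generated image.
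\end{theorem}

\begin{theorem}[Skora \cite{skora}]\label{skora}
A minimal non-trivial action of the group of a compact hyperbolic surface on a real tree, with cyclic arc stabilizers and elliptic boundary subgroups, is dual to a unique measured geodesic lamination.
\end{theorem}

\begin{lemma}\label{fixed}
Let $Q$ be non-affine. Suppose that $H$ is a tight subgroup of $Q$, that every member of $\mathcal E$ fixes a galaxy, and that $H$ acts on the tree $T$ at scale $\lambda$. Then the rigid subgroups and the groups of the collars fix points of $T$.
\end{lemma}

\begin{proof}
Suppose that a loxodromic $h\in H$ commensurates an infinite cyclic $\langle g\rangle\leq H$. Then $hg^ah^{-1}=g^{\pm a}$ for some $a\neq0$, since Coxeter groups are CAT(0). So $g^a\in E(h)$, the element $g$ is loxodromic, and its commensurator is virtually cyclic. By Lemma \ref{control}(b), every member of $\mathcal H$ therefore fixes a galaxy. By $(**)$ it fixes a point of $T$.

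By Lemma \ref{control}(a), an infinite arc stabilizer $A$ is virtually cyclic and has central loxodromics. Let $u$ be any of these. The same lemma, applied to $\langle u\rangle$, shows that any two fixed points of $u$ differ by some $u^n$ with $n\in\mathbb Z^*$. So the fixed set of $u$ lies in a line and is fixed by $A$. Thus tripods and unstable arcs have finite stabilizers.

If $H$ fixes no point, apply Theorem \ref{rips} to the minimal subtree. A vertex action on a line with dense orbits would give a virtually polycyclic subgroup which contains a loxodromic and is not virtually cyclic, against tightness. So the graph of actions, refined by its simplicial pieces, gives an admissible tree whose vertex groups are elliptic in $T$ or QH. The essential simple closed geodesics fill the orbifolds of the latter, and they give admissible refinements. Hence a rigid subgroup of such a QH group is finite or peripheral \cite[Section 5]{gl}. So rigid subgroups fix points of $T$.

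Now take a QH vertex group from Lemma \ref{jsj} which fixes no point. Its fibre acts trivially on its minimal subtree, and its boundary subgroups are elliptic. By Theorem \ref{skora}, applied to a normal surface subgroup of finite index, this subtree is dual to an invariant measured lamination. A leaf which crosses a mirror is preserved by the corresponding reflection, and by recurrence it crosses infinitely many mirrors. It is then a closed leaf, and an infinite dihedral group fixes the dual arc. This is impossible, as infinite arc stabilizers have infinite centre. So no leaf crosses a mirror. The group of a collar preserves a connected union of mirrors and boundary lines, and therefore fixes a point.
\end{proof}

\begin{proposition}\label{nonaffine}
If $Q$ is not affine, then $v$ can be resolved.
\end{proposition}

\begin{proof}
The group $L$ is tight by Lemma \ref{tight}. Suppose that it has no loxodromics. By Lemma \ref{control} it fixes a galaxy, and an infinite $L_e$ fixes no other, so (A) holds. We may thus assume that the subgroup $L^+$ generated by the loxodromics of $L$ is non-trivial. By Lemma \ref{tight}(a) and $(\dagger)$, we have $L^+=\iota(G^+)$ for some $G^+\trianglelefteq G_v$, and $C_G(G^+)\leq G_v$.

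\smallskip\noindent{\bf Step 1.} {\em The available bendings.} After any sequence of bendings at $v$ we have an elementary embedding $\iota'$. Its first component on $G_v$ is $\psi p$, for a homomorphism $\psi:L\to Q$ which restricts to a conjugation on each $L_e$ and on each finite subgroup. The image of $\psi$ is tight by Lemma \ref{tight}. The second component is unchanged, so $\iota'(G^+)\leq Q$ and $\psi$ is injective on $L^+$.

We claim that $\iota'^{-1}(Q^\perp)=K$, and so $\psi$ is injective. If $\iota'(g)\in Q^\perp$, then $g$ centralizes $G^+$. So $g\in G_v$, and $p(g)$ lies in $C_L(L^+)\cap\ker\psi$. An element of $C_L(L^+)$ has finite order or is loxodromic. In both cases $p(g)=1$.

Let $C\leq L$ be virtually cyclic, suppose that $\psi(C)$ has a central loxodromic $u$, and put $N=p^{-1}(C)$. By Lemma \ref{normalize}, both $N$ and $C_G(N)$ lie in $\iota'^{-1}(E(u)\times Q^\perp)$. Modulo $K$ this group is virtually cyclic, by the claim and Lemma \ref{tight}(b). So $N$ has finite index in it, and Lemma \ref{twist} applies to splittings over $N$. With Lemma \ref{control}(a) we get:
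\begin{equation}\tag{$\ddagger$}
\parbox{.82\textwidth}{let an edge have infinite group $C\leq L$, and let every element of $\psi(C)$ move $x$ and $y$ by $O(r)$. Then we can bend along this edge by a pair $(1,q)$, possibly with $q=1$, such that $d(x,qy)=O(r)$.}
\end{equation}

\smallskip\noindent{\bf Step 2.} {\em The pieces.} There is an $L$-tree $Y_v$ with finite quotient and finite edge groups, in which the $L_e$ are elliptic, and whose vertex groups do not split further over finite groups relative to the $L_e$. This is Linnell's accessibility theorem \cite{linnell}, applied after enlarging the $L_e$ as in Lemma \ref{jsj}. Let $H$ be an infinite vertex group, and let $\mathcal E$ represent the conjugacy classes of the infinite $L_e$ contained in $H$. We shall bend so that $\psi(H)$ fixes a galaxy. These bendings will only conjugate the vertex groups in the other orbits.

Split $H$ as in Lemma \ref{jsj} and cut off the collars. Consider an orbifold $\mathcal O'$, with fibre $F$. Let $M$ be the preimage in $G_v$ of its vertex group, and put $N=p^{-1}(F)$. In the refined $G$-tree, the edge groups at $M$ map into boundary or cone subgroups of $M/N$, or map trivially. So $G$ maps onto the group of the closed surface obtained by capping $\mathcal O'$, and this map kills all torsion. By (T) the surface is a sphere. Let $k$ be the number of boundary circles and cone points of $\mathcal O'$, and let $c_1,\dots,c_k\in M$ lift the standard generators.

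If $k\geq4$ we get a star, by attaching each edge at $M$ to a new vertex with group $\langle N,c_i\rangle$. Let us check Definition \ref{star}(3). Here $L$ is not virtually cyclic, so $C_L(L^+)$ is finite. Thus $N$ has finite index in $N\cdot C_G(G^+)$, which is a finite union of cosets of a centralizer. So $N$ has finite index in its Zariski closure $\ov N$ in the linear group $G$. If $N\leq hNh^{-1}$, then $h$ normalizes $\ov N$ by Noetherianity, and comparing indices gives $N=hNh^{-1}$.

Pure braids act on the free group on the $c_i$ by substitutions $c_i\mapsto w_ic_iw_i^{-1}$ which fix $c_1\cdots c_k$. For the braids in a subgroup $\mathcal B$ of finite index, the $w_i$ can be taken in a characteristic subgroup of finite index which acts trivially on $F$. Precomposing an allowed bending with such a substitution gives an allowed bending. Fix representatives of the finitely many $\mathcal B$-orbits of pants decompositions of the $k$-punctured sphere.

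A choice of one representative for each $\mathcal O'$ with $k\geq4$ splits $H$ as a finite tree of groups over infinite virtually cyclic groups. We call its vertex groups {\em pieces}. A piece is rigid, or is the group of a collar, or is a {\em pair of pants}, that is, it is generated by a fibre and by two elements $a,b$ such that $a,b,ab$ are peripheral or of finite order. The last case includes the orbifolds with $k\leq3$.

Every piece $R$ is generated by a finite set and finitely many conjugates $E$ of members of $\mathcal E$; we use none of these if $R$ is not rigid. Let $\Sigma(R)$ be the union of this finite set with the sets $\Sigma_E$, and put
$$\lambda_R(\psi)=\min_{x\in X^*}\ \max_{g\in\Sigma(R)}d(x,\psi(g)x).$$
By $(**)$, every element of $\psi(R)$ moves a minimizing point $x_R$ by $O(\lambda_R+1)$.

\smallskip\noindent{\bf Step 3.} {\em Minimization.} For each $\mathcal O'$ with $k\geq4$ in turn, choose a representative pants decomposition and an allowed tuple in $Q^k$ so as to minimize the largest $\lambda_R$ among its pairs of pants. The minimum exists because the set of allowed tuples is internal. Perform this bending. The other pieces are only conjugated, so their numbers $\lambda_R$ do not change.

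Let $\lambda=1+\max_R\lambda_R$. Apply $(\ddagger)$ to the edges of the tree of groups one at a time, moving the points $x_R$ along with their pieces. No $\lambda_R$ changes, and in the end all the $x_R$ lie within $O(\lambda)$ of one point $o$. So every element of $\psi(H)$ moves $o$ by $O(\lambda)$. It remains to show that $\lambda$ is finite.

Suppose not, and let $T$ be the tree at scale $\lambda$. By Lemma \ref{fixed}, the rigid pieces, the collars and the elements $c_i$ fix points of $T$. By Serre's lemma so do the pieces with $k\leq3$. For all these pieces $\lambda_R/\lambda$ is infinitesimal.

Let $k\geq4$. Take an ideal triangulation of the punctured sphere, and send the lifts of its vertices equivariantly to fixed points of the conjugates of the $c_i$. The resulting edge lengths define a measured foliation $\mathcal F$, and the translation length in $T$ of a closed curve $\gamma$ is at most $i(\gamma,\mathcal F)$. There are pants decompositions for which all these intersection numbers are arbitrarily small. Indeed, along a Teichm\"uller ray the extremal length of $\mathcal F$ tends to zero, Bers' theorem gives pants decompositions of bounded extremal length, and $i(\gamma,\mathcal F)^2\leq\operatorname{Ext}(\gamma)\operatorname{Ext}(\mathcal F)$ by \cite[Lemma 5.1]{minsky}.

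If $a$, $b$ and $ab$ have translation length at most $\varepsilon$, then $a$ and $b$ move some point of the subtree fixed by $F$ by at most $2\varepsilon$. Every pants decomposition is the image of a representative under an element of $\mathcal B$. Precomposing with a suitable such element, we get an allowed bending and a representative all of whose pairs of pants have $\lambda_R<\lambda/2$. By minimality the same bound holds for our choice. Thus $\lambda_R<\lambda/2$ for every piece, which is absurd.

\smallskip\noindent{\bf Step 4.} {\em Conclusion.} After treating each orbit, every vertex group of $Y_v$ fixes a galaxy; for the finite ones this is Lemma \ref{control}(b). So there is an equivariant map from the vertices of $Y_v$ to the galaxies. An infinite $L_e$ fixes a vertex of $Y_v$, and so $\psi(L_e)$ fixes both the galaxy of this vertex and $\theta(e)$. By $(\ddagger)$ with $r=1$, a bending along $e$ makes these two galaxies equal, and it does not change $\psi$. Once this is done for each orbit of edges at $v$, (A) holds.
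\end{proof}

\section{Finitely Generated Models}\label{s:models}

\begin{proposition}\label{step}
Given a frame with $\mathcal D\neq\emptyset$, there is a frame $(\tilde V,\tilde U,\tilde{\mathcal D},\tilde\pi,\tilde\jmath)$ in which fewer types occur. Moreover, $\tilde\jmath(g)\in\tilde U$ whenever $j(g)\in U$.
\end{proposition}

\begin{proof}
By Propositions \ref{affine} and \ref{nonaffine} we can resolve the black vertices of $Y$, one orbit at a time. Blow up each vertex $v$ of kind (A) to $Y_v$, attach the edges of $Y$ at $v$ as prescribed by Definition \ref{resolved}, and collapse these edges. Let $Y'$ be the resulting $G$-tree, and fix a fundamental domain. To each of its vertices $y$ we associate a set $U_y\subseteq U$ and an internal embedding $\kappa_y:V_{U_y}^*\to V^*$.

If $y$ is of kind (B), let $U_y=J\cup J^\perp$ and $\kappa_y=\ad(x)\circ(\delta\times\mathrm{id})$. Any other $y$ determines a white vertex $xB'$ fixed by $j(G_y)$, and we let $U_y=U$ and $\kappa_y=\ad(x)$. In both cases $j(G_y)\leq\kappa_y(B_y)$, where $B_y=B'\cap V_{U_y}^*$. By the deletion condition, $B_y$ is generated by $U_y$ and the groups $V_I^*$ with $I\in\mathcal D'$ and $I\subseteq U_y$.

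An edge $e$ of $Y'$ comes from a black vertex $x_eV_J^*Z_J$ of $\mathcal T$, and $j(G_e)$ projects to a finite subgroup $F$ of its parabolic. Let $\Delta$ be a simple system of reflections for $\Pc(F)$, and put $\Delta_e=\Delta\cup x_eJ^\perp x_e^{-1}$. Then $j(G_e)\leq\Pc(\Delta_e)$. We claim that for each endpoint $y$ of $e$ there are $b\in B_y$ and a spherical $I\subseteq J$ with
$$\kappa_y\big(b(I\cup J^\perp)b^{-1}\big)=\Delta_e.$$
Suppose first that $\kappa_y=\ad(x)$. Multiplying $x$ by an element of $B'$, we may assume that $x\in x_eV_J^*$, so that $x^{-1}Fx\leq D_J$. The parabolic closure of this group is conjugate in $D_J$ to some $V_I$. This is Proposition \ref{hyp}(c) if $J$ is not affine, and is clear otherwise. The claim follows, since the simple systems of a finite reflection group are conjugate in it. If $y$ is of kind (B), we multiply $x$ by an element of $Z_J$ and argue in the same way. Here $\kappa_y$ maps $\Pc(\kappa_y^{-1}F)$ onto a parabolic subgroup which contains $F$ and has the rank of $\Pc(F)$, and hence onto $\Pc(F)$.

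For an edge $e=yy'$, with data $(b,I)$ and $(b',I')$, we thus get an isomorphism of diagrams $I\cup J^\perp\to I'\cup J^\perp$ through $\Delta_e$. Let $\tilde V$ be the tree product of copies of the groups $V_{U_y}$, amalgamated along these isomorphisms. It is a Coxeter group whose basis $\tilde U$ is the union of the copies of the sets $U_y$. Let $\epsilon_y:V_{U_y}^*\to\tilde V^*$ be the inclusions. Let $\tilde{\mathcal D}$ consist of the copies of the members of $\mathcal D'$, and define $\tilde B$ accordingly, so that $\epsilon_y(B_y)\leq\tilde B$.

Choose a root in the fundamental domain. Define $a_y\in\tilde B$ and $w_y\in W^*$ to be trivial at the root, and along an edge $yy'$ directed away from it put
$$a_{y'}=a_y\,\epsilon_y(b)\,\epsilon_{y'}(b')^{-1},\qquad w_{y'}=w_y\,\pi\kappa_y(b)^{-1}\,\pi\kappa_{y'}(b').$$
The maps $\ad(a_y)\epsilon_y\kappa_y^{-1}j$ on the groups $G_y$ agree on the edge groups, and define $\tilde\jmath:G\to\tilde B$. The maps $\ad(w_y)\pi\kappa_y$ agree on the amalgamated subsets, and define an internal $\tilde\pi:\tilde V^*\to W^*$. By induction $\tilde\pi(a_y)=w_y^{-1}$, and so $\tilde\pi\tilde\jmath=\pi j$ is elementary. Every spherical subset of $\tilde U$ lies in the copy of one $U_y$, so Definition \ref{frame}(2) holds. The type of $\mathcal J$ no longer occurs.

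For the last claim, root the construction at the image of the vertex $B'$ of $Y$. The bendings changed $j$ on the stabilizer of this vertex by $\ad(x)$ for a single $x\in B$, and we use this $x$ to define $\kappa_y$.
\end{proof}

\begin{theorem}\label{main}
Let $W$ be a Coxeter group of finite rank, and let $G$ be a finitely generated group elementarily equivalent to $W$. The following are equivalent:
\begin{enumerate}[(1)]
\item $G$ is a Coxeter group;
\item $G$ is generated by torsion elements;
\item $G$ and $W$ have isomorphic abelianizations;
\item no subgroup of index two contains all the torsion elements of $G$.
\end{enumerate}
In this case $G$ has a Coxeter basis $R$ and an elementary embedding $\iota:G\to W^*$ such that the reflections of $(G,R)$ are the preimages of the reflections of $W^*$.
\end{theorem}

\begin{proof}
The group $W$ has finitely many conjugacy classes of involutions. So if $G\prec W^*$, then each such class of $W^*$ is definable over $G$ and meets $G$ in exactly one conjugacy class.

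Clearly (1) implies (2), and (2) implies (4). Assume (3). The abelianization $W^{ab}$ is a finite elementary abelian $2$-group with a basis given by the classes of reflections. The composite $G\prec W^*\to W^{ab}$ maps some involutions of $G$ onto this basis. So it is the abelianization of $G$, and (4) holds.

Assume (4). By Proposition \ref{step} and induction there is a frame with $\mathcal D=\emptyset$. Thus $j$ embeds $G$ in $V$, and $\iota=\pi j$ is elementary. The tuple $\pi(U)$ satisfies the Coxeter relations of $V$ and the finitely many equations which express the generators of $\iota(G)$ as words in it. By elementarity such a tuple exists in $\iota(G)$. So $G$ is generated by involutions. Every involution of $W$ is a product of at most $|S|$ reflections, and hence $\iota(G)$ is generated by reflections of $W^*$.

By Definition \ref{frame}(2), an involution of $V$ is a reflection if and only if its image under $\pi$ is. So $j(G)$ is generated by reflections of $V$. Theorem \ref{facts}(a) gives (1) and the last claim. The systems $(G,R)$ and $(W,S)$ then have the same number of classes of reflections, which gives (3).
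\end{proof}

\begin{corollary}\label{finite}
Up to isomorphism, only finitely many groups generated by finitely many torsion elements are elementarily equivalent to $W$.
\end{corollary}

\begin{proof}
They are Coxeter groups. Their common theory determines the maximal order of a finite subgroup and the number of conjugacy classes of maximal finite subgroups. By Theorem \ref{facts}(d) these numbers bound the rank and the finite labels.
\end{proof}

\begin{theorem}\label{rigid}
Let $(W,S)$ be even or $2$-spherical, and let $G\equiv W$ be finitely generated. If $G$ is generated by torsion elements, or has the same abelianization as $W$, then $G\cong W$.
\end{theorem}

\begin{proof}
Let $R$ and $\iota$ be as in Theorem \ref{main}.

\noindent{\bf Case 1.} $(W,S)$ is even. Distinct elements of $S$ are not conjugate, so $\iota$ labels the classes of reflections of $G$ bijectively by $S$. In $W$, two distinct reflections which generate a finite group lie in a subgroup generated by two reflections, with labels $s\neq t$, whose product has finite order $m(s,t)$. By elementarity the same holds in $G$.

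Let $r\neq r'\in R$ with $m(r,r')<\infty$. The parabolic subgroup $\langle r,r'\rangle$ is maximal among the subgroups generated by two reflections. So $r$ and $r'$ have distinct labels $s$ and $t$, and $m(r,r')=m(s,t)$. Thus $(G,R)$ is even, and the labels give a bijection $R\to S$. Conversely, if $m(s,t)<\infty$, then $G$ has reflections with labels $s$ and $t$ which generate a finite group. This group is conjugate into a finite $\langle r,r'\rangle$, and $r,r'$ must have labels $s,t$. So the two Coxeter matrices agree.

\noindent{\bf Case 2.} $(W,S)$ is $2$-spherical. Exchange the roles of $G$ and $W$, and run the induction starting from an elementary embedding $W\to G^*$. By Serre's lemma $W$ fixes a vertex in every tree, so in Proposition \ref{step} we can replace $Y'$ by a single vertex $y$. If $y$ is of kind (B), then the image of $W$ lies in the subgroup $N(Q)$, which is definable over it. So $N(Q)=G^*$, and $J$ is a component. Thus $V=G$ at every stage.

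In the end we get $j:W\to G$ with $\pi j$ elementary. Up to conjugation, $\pi$ is the identity or a dilation on each component. The map $n\mapsto\nu n$ from $\mathbb Z$ to $\mathbb Z^*$ is pure, and so elementary. Hence dilations restrict to elementary embeddings $V_J\to V_J^*$. It follows that $\pi$ is elementary on $G$, and so $j$ is elementary.

We may therefore assume that $W\prec G$. Embed $G$ elementarily in $W^*$ over $W$, and run the induction once more. By the last claim of Proposition \ref{step} and Theorem \ref{facts}(a), $G$ has a Coxeter basis $R'\supseteq S$. Since $W\prec G$, every finite subgroup of $G$ is conjugate into $W$. By Theorem \ref{facts}(d), every maximal spherical subset of $R'$ lies in $S$. So $R'=S$ and $G=W$.
\end{proof}

Our results do not decide when the number in Corollary \ref{finite} exceeds one. Andr\'e and Paolini \cite{ap} found non-isomorphic virtually free Coxeter groups with the same $\forall\exists$-theory, and they expect these to be elementarily equivalent. By Theorem \ref{main}, what remains is a question about Coxeter matrices alone.

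\begin{oproblem}
Describe combinatorially the pairs of Coxeter matrices which define elementarily equivalent groups.
\end{oproblem}

\end{document}
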